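\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\title{First order filling for Gaussian interfaces\\ in a three dimensional wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the lattice capillary wave model of an interface above a wedge-shaped wall, with a short range single-well binding potential, and prove that the filling transition is of first order in the whole partial wetting regime. The height above the bottom of the wedge has exponential tails uniformly up to and including the filling point, and is macroscopic beyond it. This disproves, for this model, the prediction of Parry, Rasc\'on and Wood \cite{PRW} that the height diverges continuously with the universal exponent $1/4$.
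\end{abstract}

\section{Introduction and main result}

A wedge in contact with a saturated vapor fills with liquid when the slope $\alpha$ of its walls exceeds the contact angle $\theta$. At $\alpha=\theta$ all filling heights have the same macroscopic free energy, so that thermodynamics does not determine how the transition takes place. We answer this question for a Gaussian interface with short range forces: the wedge is still empty at $\alpha=\theta$.

\subsection{Gaussian interfaces in a wedge}

Let $\Z_L=\Z/L\Z$, where $L\ge4$ is always a power of $2$. We consider the sites $z=(x,y)$ with $x\in\Z+\frac12$, $|x|\le N+\frac12$ and $y\in\Z_L$. A set with $x$ fixed is called a \emph{line}, and one with $y$ fixed a \emph{row}. An interface $\phi$ has the energy
\[
H(\phi)=\frac12\sum_{\la z,z'\ra}(\phi_z-\phi_{z'})^2,
\]
where the sum runs over nearest neighbor bonds. The wall has height $\alpha|x|$, $\alpha\ge0$. It acts on the film thickness $\psi(x,y)=\phi(x,y)-\alpha|x|$ through the measure
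\[
\nu(ds)=\varepsilon\delta_0(ds)+e^{-W(s)}1_{\{s>0\}}ds,\qquad\varepsilon\ge0 .
\]
We assume that this interaction has short range and a single well:
\begin{itemize}
\item[(W1)] $|W(s)|\le C_0e^{-c_0s}$ for some $C_0,c_0>0$.
\item[(W2)] For some $s_0\ge0$, $W$ is nonincreasing on $(0,s_0)$ and nondecreasing on $(s_0,\infty)$. Either $\varepsilon=0$ and $W(s_0+)<0$, or $\varepsilon>0$ and $s_0=0$.
\end{itemize}
This covers $\delta$-pinning, square wells, and the binding potential $W(s)=-ae^{-\lambda s}+be^{-2\lambda s}$, $a,b,\lambda>0$, of the physics literature. The stiffness and the temperature have been absorbed into $\nu$ by rescaling the heights.

We impose $\psi=0$ at $|x|=N+\frac12$. Expanding $H(\psi+\alpha|x|)$ and dropping the constant $\alpha^2NL$, we obtain the Gibbs measure
\begin{equation}\label{eq:mu}
\mu^\alpha_{N,L}(d\psi)=\frac1{Z^\alpha_{N,L}}\exp\Big[-H(\psi)+\alpha\sum_y\big(\psi(\tfrac12,y)+\psi(-\tfrac12,y)\big)\Big]\prod_{|x|<N,\,y}\nu(d\psi(x,y)).
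\end{equation}
As $L\to\infty$ it converges to a measure $\mu_N^\alpha$, which describes an infinitely long wedge of width $2N$; see Section \ref{sec:tools}.

\subsection{Free energy and contact angle}

Let $z_N=z_N(L)$ be the partition function of the flat strip $\{0,\dots,N\}\times\Z_L$ with $\psi=0$ on the lines $0$ and $N$. Set
\[
\Lambda_N=\lim_{L\to\infty}z_N(L)^{1/L},\qquad f=\lim_{N\to\infty}\frac1N\log\Lambda_N,\qquad\xi=f-f^0,
\]
where $f^0$ is defined as $f$, with $\nu$ replaced by Lebesgue measure on $\R$. We assume throughout that $\xi>0$. This is the partial wetting regime. For $\delta$-pinning it means $\varepsilon>\varepsilon_c$, where $0<\varepsilon_c<\infty$; see \cite{CV}, \cite{V}. The contact angle is
\[
\theta=\sqrt{2\xi}.
\]
At the macroscopic level, filling the wedge up to the height $\ell$ costs $(\theta^2-\alpha^2)\ell/\alpha$ per unit length. The transition is therefore expected at $\alpha=\theta$.

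\subsection{The predicted critical behavior}

The continuum version of \eqref{eq:mu} was introduced in \cite{RDN}. In mean field theory the transition is continuous whenever $W$ has no barrier between its minimum and infinity, which is the case under (W2). To include fluctuations, Parry, Rasc\'on and Wood \cite{PRW} reduced the model to a one dimensional one for the height $\ell$ above the bottom. For short range forces they predicted
\begin{equation}\label{eq:PRW}
\ell\sim(\theta-\alpha)^{-1/4}\qquad\text{as }\alpha\uparrow\theta .
\end{equation}
Ising model simulations \cite{MMBL} were found to agree with \eqref{eq:PRW}. The problem of deriving the critical behavior from the full capillary wave model is raised in \cite{PRW} and \cite{GPR}, and to our knowledge it has remained open. For a one dimensional interface in a planar wedge the transition is known to be continuous \cite{PRW2}, \cite{AM}.

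\subsection{Main result}

Let $m_N(\alpha)$ be the mean of $\psi(\frac12,0)$ under $\mu_N^\alpha$.

\begin{theorem}\label{thm:main}
Assume {\rm(W1)}, {\rm(W2)} and $\xi>0$.\\
{\rm(1)} There exist $C,c>0$ such that
\[
\mu_N^\alpha\big(\psi(\tfrac12,0)>h\big)\le Ce^{-ch}
\]
for all $N\ge1$, $h\ge0$ and $0\le\alpha\le\theta$. In particular $\sup_Nm_N(\theta)<\infty$.\\
{\rm(2)} If $\alpha>\theta$, then $\liminf_{N\to\infty}m_N(\alpha)/N\ge(\alpha+\theta)/2$.
\end{theorem}

Thus \eqref{eq:PRW} fails for every potential in our class, however small the contact angle is.

\begin{remark}
There is a simple heuristic explanation, which is not used in the proof. The exponent $1/4$ comes from balancing $(\theta-\alpha)\ell$ against an entropic repulsion of order $\ell^{-3}$ \cite{GPR}. The reduction to one dimension discards the capillary waves across the filled channel. These produce a Casimir attraction of order $\ell^{-1}$ between the two contact lines, which dominates for large $\ell$. Our constants are not explicit, and the theorem does not exclude that \eqref{eq:PRW} is a good approximation in an intermediate range.
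\end{remark}

\subsection{Outline of the proof}

Define the line free energies
\[
\sigma_N(\alpha)=\lim_{L\to\infty}\frac1L\log\frac{Z_{N,L}^\alpha}{z_N(L)^2}-f^0,\qquad\sigma=\sup_{N,\ \alpha<\theta}\sigma_N(\alpha).
\]
In Section 2 we show that $\sigma_N(\alpha)$ is nondecreasing in $N$ and $\alpha$, and that $\sigma<\infty$. We also define there the free energy $\tau$ of a single contact line. The main step is the strict lower bound
\begin{equation}\label{eq:lower}
\sigma>2\tau,
\end{equation}
which says that two contact lines form a bound state. The second step is an upper bound for high interfaces: for every $\delta>0$ there is $h_0$ such that, for all $\alpha<\theta$ and $N\ge N_0(\alpha,\delta)$,
\begin{equation}\label{eq:upper}
\limsup_{L\to\infty}\frac1L\log\mu^\alpha_{N,L}\big(\psi(\tfrac12,y)\ge h_0\text{ for all }y\big)\le\tau-\frac{\sigma_N(\alpha)}2+\delta .
\end{equation}
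The third and easiest step is that, for $\alpha>\theta$,
\begin{equation}\label{eq:filled}
\sigma_N(\alpha)\ge(\alpha^2-\theta^2)N-o(N).
\end{equation}

Let us deduce the theorem. Take $\delta=(\sigma-2\tau)/8$. If $\alpha<\theta$ is close to $\theta$ and $N$ is large, then $\sigma_N(\alpha)\ge2\tau+6\delta$, so that the probability in \eqref{eq:upper} is at most $e^{-\delta L}$ for large $L$. The chessboard estimate and the gradient bound \eqref{eq:grad} below give, for $h>h_0$ and $R$ a power of $2$,
\[
\mu_N^\alpha\big(\psi(\tfrac12,0)>h\big)\le e^{-\delta R}+Re^{-(h-h_0)^2/4R}.
\]
Choosing $R\in[h,2h)$ proves (1) for these $\alpha$ and $N$, with constants independent of both. Since $\mu_N^\alpha$ is stochastically increasing in $N$ and $\alpha$, and continuous in $\alpha$, (1) follows in general. Next, $\sigma_N$ is convex with $\sigma_N'=2m_N$ and $\sigma_N(\theta)\le\sigma$. Hence $2m_N(\alpha)\ge(\sigma_N(\alpha)-\sigma)/(\alpha-\theta)$, and \eqref{eq:filled} gives (2).

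Ties between two macroscopic minimizers of pinned Gaussian fields were resolved by comparing lower order terms of partition functions in \cite{BFO} for $d=1$, and in \cite{BCF} for $d\ge3$ and strong pinning. The inequality \eqref{eq:lower} is a comparison of this kind, but neither side can be computed. The weak inequality $\sigma\ge2\tau$ is Schwarz's inequality, as in the proof that mirror images attract \cite{KK}, \cite{Ba}. To exclude equality, we show that it would make the interface on the middle line of a channel of depth $w$ look like a massless free field up to distances $e^{cw}$. The dependence between two half lines of such a field grows logarithmically with the distance, a classical analogue of the entanglement law of \cite{HLW}. To carry this dependence, the transfer operator along the channel would need $e^{cw}$ low lying states. A computation on short cylinders shows that it has only $e^{o(w)}$.

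Section 2 contains estimates on partition functions and transfer operators. Section 3 proves a decoupling result for the film on a flat wall. The bounds \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:filled} are the subjects of Sections 4, 5 and 6. Constants $C,c>0$ depend only on $\nu$ and may change from line to line.

\section{Estimates on partition functions and transfer operators}

\subsection{Standard tools}\label{sec:tools}

\textbf{FKG inequality.} All our fields have ferromagnetic pair interactions with respect to a product measure. They are therefore positively associated, also after some heights have been fixed or restricted to intervals, and they increase stochastically with the boundary condition and with $\alpha$; see \cite{P}.

\textbf{Chessboard estimate.} We use reflections through bonds, such as $\vartheta y=1-y$ on $\Z_L$. Nearest neighbor ferromagnets with this symmetry are reflection positive (RP), and so are their marginals on a line. Divide the periodic directions into $n$ congruent blocks of dyadic side length. Let $E_B$ be events in distinct blocks $B$, each invariant under the reflections of its block. Then, for an RP probability measure,
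\[
P\Big(\bigcap_BE_B\Big)\le\prod_BP(\text{the translate of $E_B$ occurs in every block})^{1/n}.
\]
We also use the abstract form of this estimate. Let $\mathcal Z>0$ be a function on $\R^{\Z_L}$, invariant under rotations and $\vartheta$. Suppose that $\mathcal Z(g)^2\le\mathcal Z(g^+)\mathcal Z(g^-)$, where $g^\pm$ are the $\vartheta$-symmetric extensions of the two halves of $g$. Then $\mathcal Z(g)\le\prod_y\mathcal Z(g_y\one)^{1/L}$. See \cite{FILS}, \cite{Bi}.

\textbf{Row transfer operator.} For a fixed number of lines with zero outer boundary conditions, the partition function equals $\Tr\mathcal S^L$. Here $\mathcal S$ is a positive semidefinite Hilbert--Schmidt operator with a strictly positive kernel, so that its largest eigenvalue $\Lambda$ is simple. Hence $\Tr\mathcal S^L\ge\Lambda^L$ and $(\Tr\mathcal S^L)^{1/L}\to\Lambda$. As $L\to\infty$, the rows converge to a stationary reversible Markov chain whose transition operator is unitarily equivalent to $\mathcal S/\Lambda$. The chain and $\Lambda$ depend smoothly on $\alpha$.

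\textbf{Energy bounds.} We have $\sup_m\int e^{-(s-m)^2/4}\nu(ds)\le C$, and $\nu([s,s+1])\ge c$ for $s\ge0$. Integration along a spanning forest gives $\int e^{-H/2}\prod d\nu\le C^n$ for $n$ sites connected to a boundary. Lower bounds on partition functions are obtained by confining each height to a unit interval. The two together bound $Ee^{H/2}$, and hence $EH$.

In all our fields the conditional law of one height is $\mathcal N(S)^{-1}e^{Ss-bs^2/2}\nu(ds)$, where $1\le b\le5$ and $S\ge0$ is an increasing affine function of the other heights. Marginals thus have continuous densities with respect to products of $\nu$.

\begin{lemma}\label{lem:density}
Let $h\ge1$, and suppose that $P(\psi_z\le h)\ge p$ for all $z\in B$. Then the joint density of $(\psi_z)_{z\in B}$ at $0$ is at least $(p^2e^{-Ch^2})^{|B|}$.
\end{lemma}

\begin{proof}
Since $\mathcal N(S)\ge ce^{S^2/10}$, the conditional probability of $\psi_z\le h$ is at most $Ce^{hS}/\mathcal N(S)\le e^{Ch^2}\mathcal N(S)^{-1/2}$. By Schwarz's inequality, the density $E[1/\mathcal N(S)]$ of $\psi_z$ at $0$ is at least $p^2e^{-Ch^2}$. Fixing other heights at $0$ lowers the field and only increases this density.
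\end{proof}

\subsection{Strips and half wedges}

For $\eta\in\R^{\Z_L}$ write $\la\eta,A\eta\ra=\sum_y(\eta_{y+1}-\eta_y)^2$, and set
\begin{align*}
T(\eta,\zeta)&=\exp\big[-\tfrac14\la\eta,A\eta\ra-\tfrac12|\eta-\zeta|^2-\tfrac14\la\zeta,A\zeta\ra\big],\\
Z_N(\eta,\zeta)&=\int T(\eta,\eta^1)T(\eta^1,\eta^2)\cdots T(\eta^{N-1},\zeta)\prod_{j=1}^{N-1}\nu^{\otimes L}(d\eta^j).
\end{align*}
Then $z_N=Z_N(0,0)$. Since $T$ is a positive definite kernel, $z_N$ is log-convex in $N\ge2$. Together with $z_N(L)\ge\Lambda_N^L$, this gives
\begin{equation}\label{eq:convex}
\log\frac{\Lambda_N}{\Lambda_{N-1}}\uparrow f,\qquad\lim_{N\to\infty}\frac1L\log\frac{z_N(L)}{z_{N-1}(L)}\ge f\quad\text{for every }L .
\end{equation}
One half of the wedge is described by the finite RP measure
\[
q_{N,\alpha}(d\eta)=e^{\alpha\sum_y\eta_y}\frac{Z_N(\eta,0)}{z_N}\nu^{\otimes L}(d\eta).
\]
It is nondecreasing in $\alpha$. It is also nondecreasing in $N$. Indeed, $\partial_{\eta_y}\log Z_N(\eta,0)$ depends on $N$ only through the mean of $\psi(1,y)$, which increases with $N$.

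\subsection{The free transfer operator}

For $k\in(2\pi/L)\Z\cap(-\pi,\pi]$ define $\omega_k\ge0$ by $\cosh\omega_k=2-\cos k$. Put
\[
f_L^0=\frac12\log2\pi-\frac1{2L}\sum_k\omega_k,\qquad K=e^{-Lf_L^0}T,\qquad D=\sqrt{A+A^2/4}.
\]
The function $\omega$ is smooth on $[0,2\pi]$, so that the trapezoidal rule gives $|f_L^0-f^0|\le CL^{-2}$. The eigenvalues of $D$ are $D_k=\sinh\omega_k$, and $|k|/2\le\omega_k\le D_k\le\sqrt8$. Let
\[
\Omega(\eta)=\prod_{k\ne0}(D_k/\pi)^{1/4}\,e^{-\frac12\la\eta,D\eta\ra}.
\]
This function is invariant under adding constants, and $c^L\le\Omega(0)\le1$. Its square is the density of a Gaussian probability measure $\gamma_L$ on $\{\sum_y\eta_y=0\}$.

Let $\hat\eta_k$ be the coordinates of $\eta$ in a real orthonormal eigenbasis of $A$, and $\mathsf x_k=\sqrt{2D_k}\,\hat\eta_k$. We regard $K$ as an operator on $L^2(\R^L,d\eta)$. It factorizes over the modes, and Mehler's formula gives, with $\rho_k=e^{-s\omega_k}$,
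\begin{equation}\label{eq:mehler}
\frac{K^s(\eta,\eta')}{\Omega(\eta)\Omega(\eta')}=\frac{e^{-(\hat\eta_0-\hat\eta_0')^2/2s}}{\sqrt{2\pi s}}\prod_{k\ne0}\frac1{\sqrt{1-\rho_k^2}}\exp\frac{2\rho_k\mathsf x_k\mathsf x_k'-\rho_k^2(\mathsf x_k^2+\mathsf x_k'^2)}{2(1-\rho_k^2)}.
\end{equation}
Equivalently, $K\Omega=\Omega$ and $K=e^{-\mathcal H}$, where
\begin{equation}\label{eq:form}
\la U\Omega,\mathcal H\,U\Omega\ra=\sum_k\frac{\omega_k}{2D_k}\int\Big|\frac{\partial U}{\partial\hat\eta_k}\Big|^2\Omega^2d\eta\ge c\int|\nabla U|^2\Omega^2d\eta
\end{equation}
and $\omega_0/D_0=1$. For a finite measure $q$ we write
\[
K^sq=\int K^s(\cdot,\zeta)q(d\zeta),\qquad\la q,K^sq\ra=\int K^sq\,dq,\qquad a(q)=\int\Omega\,dq .
\]
With this notation,
\begin{equation}\label{eq:sigma}
\sigma_N(\alpha)=\lim_{L\to\infty}\frac1L\log\la q_{N,\alpha},Kq_{N,\alpha}\ra ,
\end{equation}
which is indeed nondecreasing in $N$ and $\alpha$.

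The probability measure $Q_{N,\alpha}=\Omega q_{N,\alpha}/a(q_{N,\alpha})$ describes a half wedge glued to a free half plane. It has a single contact line. The Stieltjes transform of the Marchenko--Pastur law gives
\begin{equation}\label{eq:stieltjes}
D=\frac A2+1-\frac1{2\pi}\int_0^4(A+\lambda)^{-1}\sqrt{\lambda(4-\lambda)}\,d\lambda .
\end{equation}
Hence the off-diagonal entries of $D$ are nonpositive, and $Q_{N,\alpha}$ is a marginal of a ferromagnet to which Lemma \ref{lem:density} applies.

\begin{lemma}\label{lem:gd}
Let $q=q_{N,\alpha}$ and $Q=Q_{N,\alpha}$.\\
{\rm(1)} If $\sum_yg_y=0$, then $E^Qe^{\la g,\eta\ra}\le e^{\frac12\la g,D^{-1}g\ra}$. Moreover, for $h\ge0$,
\begin{equation}\label{eq:grad}
\mu_{N,L}^\alpha\big(\psi(\tfrac12,y)-\psi(\tfrac12,y')>h\big)\le e^{-h^2/4|y-y'|}.
\end{equation}
{\rm(2)} For $s\ge1$ we have $\la q,K^sq\ra\le e^{CL/s}a(q)^2$.
\end{lemma}

\begin{proof}
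(1) This is Gaussian domination \cite{FILS}. Let $A_e\le A_o$ be the restrictions of $A$ to $\vartheta$-even and $\vartheta$-odd functions, regarded as matrices on $\{1,\dots,L/2\}$. On this set the matrix
\[
(A+\lambda)^{-1}(y,\vartheta y')=\tfrac12\big[(A_e+\lambda)^{-1}-(A_o+\lambda)^{-1}\big](y,y')
\]
is positive semidefinite, and so is $-A(y,\vartheta y')$. By \eqref{eq:stieltjes}, the same holds for $-D(y,\vartheta y')$. Put $\mathcal Z(g)=\int\Omega(\eta+g)q(d\eta)$. Expanding the exponential of the cross terms and using that $q$ is RP, we get $\mathcal Z(g)^2\le\mathcal Z(g^+)\mathcal Z(g^-)$. Hence $\mathcal Z(g)\le\mathcal Z(0)$, which is the first claim after replacing $g$ by $-D^{-1}g$.

The law of $\psi(\frac12,\cdot)$ is $e^{-\frac14\la\eta,A\eta\ra}$ times an RP measure. The same argument therefore applies with $A/2$ in place of $D$. For $g=\delta_y-\delta_{y'}$ we have $\la g,A^{-1}g\ra\le|y-y'|$, and \eqref{eq:grad} follows.

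(2) The exponent in the $k$th factor of \eqref{eq:mehler} is at most $b_k(\mathsf x_k^2+\mathsf x_k'^2)$, where $b_k=\rho_k/(2+2\rho_k)$. By (1), $E^Qe^{\sum g_k\mathsf x_k}\le e^{\sum g_k^2}$. We integrate this over independent centered Gaussians $g_k$ of variances $2b_k$, and obtain
\[
E^Qe^{\sum_{k\ne0}b_k\mathsf x_k^2}\le\prod_{k\ne0}(1-4b_k)^{-1/2}=\prod_{k\ne0}\Big(\frac{1+\rho_k}{1-\rho_k}\Big)^{1/2}.
\]
Therefore $\la q,K^sq\ra\le a(q)^2\prod_{k\ne0}(1-\rho_k)^{-2}$. The logarithm of this product is at most $CL\int_0^\infty|\log(1-e^{-sk/2})|\,dk\le CL/s$.
\end{proof}

\subsection{Free energy of a single contact line}

Set
\[
t_{N,L}(\alpha)=\frac1L\log\frac{z_N(L)}{z_{N-1}(L)}-f_L^0-\frac{\alpha^2}2 .
\]
By \eqref{eq:convex}, $\lim_N\lim_Lt_{N,L}(\alpha)=(\theta^2-\alpha^2)/2$. Consider the strip of width $N$ with boundary conditions $(\eta,0)$. Let $P_{s,h}(\eta)$ be the probability that all heights on the lines $1,\dots,s-1$ are at least $h$. In particular $P_{1,h}=1$.

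\begin{lemma}\label{lem:free}
Let $1\le s<N$ and $h>0$, and suppose that $t_{N-j,L}(\alpha)\ge t$ for $0\le j<s$. Then, on $[h,\infty)^L$,
\[
P_{s,h}(\eta)\,q_{N,\alpha}(d\eta)\le e^{sL(C_0e^{-c_0h}-t)}(K^sq_{N,\alpha})(\eta-s\alpha\one)\,d\eta .
\]
\end{lemma}

\begin{proof}
On the lines $0,\dots,s-1$ we bound $\nu$ by $\exp(C_0e^{-c_0h})$ times Lebesgue measure. Completing the square gives
\[
e^{\alpha\sum\eta_y}K^s(\eta,\zeta)e^{-\alpha\sum\zeta_y}=e^{sL\alpha^2/2}K^s(\eta-s\alpha\one,\zeta).
\]
The left hand side of the claim is thus at most
\[
e^{sL(C_0e^{-c_0h}+f_L^0+\alpha^2/2)}\frac{z_{N-s}}{z_N}(K^sq_{N-s,\alpha})(\eta-s\alpha\one)\,d\eta ,
\]
and $q_{N-s,\alpha}\le q_{N,\alpha}$.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $t_{N,L}(\alpha)\ge t$, where $0<t\le\frac12$.\\
{\rm(1)} $\log a(q_{N,\alpha})\le CL(\log t)^2$.\\
{\rm(2)} $Q_{N,\alpha}(\eta_1>h)\le t^{-C}e^{-ch}$ for $0\le h\le\log L$.
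\end{lemma}

\begin{proof}
Choose $1\le h_t\le C|\log t|$ with $C_0e^{-c_0h_t}\le t/2$. We integrate Lemma \ref{lem:free} with $s=1$ against $\Omega$. Since $K\Omega=\Omega$, this gives $Q(\min_y\eta_y\ge h_t)\le e^{-tL/2}$. By the chessboard estimate, for dyadic $R\le L$,
\[
Q(\eta_1,\dots,\eta_R\ge h_t)\le e^{-tR/2}.
\]
For $R=1$ we get $Q(\eta_y\le h_t)\ge t/4$. The density of $Q$ at $0$ is $\Omega(0)/a(q)\le1/a(q)$, so that Lemma \ref{lem:density} proves (1).

For (2) we may assume $h\ge2h_t$. If $g=\delta_1-\delta_y$ and $1\le y\le R$, then $\la g,D^{-1}g\ra\le C\log2R$. By Lemma \ref{lem:gd}-(1),
\[
Q(\eta_1>h)\le e^{-tR/2}+R\exp(-ch^2/\log2R).
\]
Take $\frac12e^{c_1h}<R\le e^{c_1h}$ with a small $c_1>0$, and use $e^{-tR/2}\le2/(tR)$.
\end{proof}

We now define
\[
\tau(\alpha)=\lim_{N\to\infty}\limsup_{L\to\infty}\frac1L\log a(q_{N,\alpha}),\qquad\tau=\lim_{\alpha\uparrow\theta}\tau(\alpha).
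\]
The limits in $N$ and $\alpha$ are increasing. The next result says that a single contact line can be confined at an exponentially small cost.

\begin{proposition}\label{prop:confine}
$\tau$ is finite, and for every large integer $w$ there is $\alpha_w<\theta$ such that
\[
\tau_w:=\lim_{N\to\infty}\limsup_{L\to\infty}\frac1L\log a\big(1_{[0,w]^L}\,q_{N,\alpha_w}\big)\ge\tau-Ce^{-cw}.
\]
\end{proposition}

\begin{proof}
Define $\alpha_j$ by $(\theta^2-\alpha_j^2)/2=e^{-c_2j}$. If $c_2>0$ is small, Lemma \ref{lem:tail}-(2) gives $Q_{N,\alpha_{j+1}}(\eta_y>j)\le Ce^{-cj}$ for $N\ge N_0(j)$ and $L$ large. By the FKG inequality,
\[
(1-Ce^{-cj})^La(q_{N,\alpha_{j+1}})\le a\big(1_{[0,j]^L}q_{N,\alpha_{j+1}}\big)\le e^{(\theta-\alpha_j)jL}a\big(1_{[0,j]^L}q_{N,\alpha_j}\big).
\]
Hence $\tau(\alpha_{j+1})\le\tau_j+Ce^{-cj}\le\tau(\alpha_j)+Ce^{-cj}$. We sum over $j\ge w$. Finally, $\tau(\alpha_w)<\infty$ by Lemma \ref{lem:tail}-(1), and $\tau>-\infty$ follows by restricting $\eta$ to $[0,1]^L$.
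\end{proof}

By \eqref{eq:sigma} and Lemma \ref{lem:gd}-(2), it follows that $\sigma\le2\tau+C<\infty$.

\section{Decoupling result}

In this section the wall is flat. We let $N$ be a large power of $2$, and $r$ the largest power of $2$ with $r\le N^{1/8}$. The symbol $O_*$ stands for any quantity bounded by $Ce^{-c\sqrt r}$. It absorbs powers of $N$.

\begin{proposition}\label{prop:decouple}
{\rm(1)} For $N'\ge N$, $L\ge L_0(N')$ and $\eta\in[0,r]^L$,
\[
\frac{Z_{N'}(\eta,0)}{z_{N'}}\le e^{O_*L}\,\frac{Z_N(\eta,0)}{z_N}.
\]
{\rm(2)} $\log\Lambda_N\ge Nf-C$.\\
{\rm(3)} $\log z_n(N)\le nNf+CN$ for all dyadic $n\le N^{100}$.
\end{proposition}

\subsection{Localization on a torus}

To work on a torus, we add a small mass. Put $\kappa=e^{-\sqrt r}$ and $H^\kappa=H+\frac\kappa2\sum\psi_z^2$, where the sum runs over the integrated sites. The corresponding partition functions carry the superscript $\kappa$.

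In a strip of width $n\le N^{100}$ with boundary conditions $(\eta,0)$, $\eta\in[0,r]^L$, the energy bound gives $EH\le C(n+r^2)L$. Also $\sum\psi_z^2\le2n^2H$. By Jensen's inequality, for every $L$,
\begin{equation}\label{eq:mass}
Z_n^\kappa(\eta,0)\le Z_n(\eta,0)\le e^{O_*L}Z_n^\kappa(\eta,0).
\end{equation}

Let $M\in\{N,2N\}$ and $L\ge L_0(N)$. Let $\mu$ be the Gibbs measure for $H^\kappa$ on $\Z_M\times\Z_L$, with partition function $Z^{\rm per}_{M,L}$. The energy bound reads $\mu(e^{H^\kappa/2})\le C^{ML}$; the root of the spanning tree only contributes a factor $\kappa^{-1/2}$. The following use of the chessboard estimate is similar to that in \cite{V}.

\begin{lemma}\label{lem:block}
There is $b_0$ such that, for dyadic $b\in[b_0,N/2]$ and any family $\mathcal B$ of blocks of the partition into $b\times b$ squares,
\[
\mu\big(\max_B\psi>b^2\text{ for all }B\in\mathcal B\big)\le e^{-\xi b^2|\mathcal B|/4}.
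\]
\end{lemma}

\begin{proof}
Fix $h_*>0$ with $|W|\le\xi/4$ on $[h_*,\infty)$. Restricting one line to $[0,1]$ and using \eqref{eq:mass}, we get $Z^{\rm per}_{M,L}\ge c^Lz_M^\kappa\ge e^{(f-\xi/8)ML}$. The Gaussian integral of $e^{-H^\kappa}$ is at most $e^{(f^0_M+o(1))ML}$ as $L\to\infty$, and hence at most $e^{(f^0+\xi/8)ML}$. Thus $\mu(\min\psi\ge h_*)\le e^{-\xi ML/2}$.

If $\max_B\psi>b^2$, then either $\min_B\psi\ge h_*$, or the energy inside $B$ is at least $(b^2-h_*)^2/4b\ge b^3/8$. In the chessboard estimate, these two events contribute factors at most $e^{-\xi b^2/2}$ and $C^{b^2}e^{-b^3/16}$. Their sum is at most $e^{-\xi b^2/4}$ for large $b$.
\end{proof}

We fix a dyadic $b_0\ge4$ as in the lemma, so large that $16e^{-\xi b_0^2/4}\le e^{-1}$. Then $\mu(\psi_z\le b_0^2)\ge\frac12$. By Lemma \ref{lem:density}, the density under $\mu$ of $(\psi_z)_{z\in B}$ at $0$ is at least $c^{|B|}$.

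Let $\mu^+$ be $\mu$ conditioned on $\psi\ge r$ on the line $0$. Let $\mu^-$ be $\mu$ with the lines $0$ and $N$ fixed at $0$. Stochastically, $\mu^-\le\mu\le\mu^+$. The conditioning event for $\mu^+$ has probability at least $(ce^{-3r^2})^L$, by the FKG inequality and comparison with zero neighbors. The conditional density at $0$ of the fixed lines, given the rest, is at most $C^L$. Therefore, off these lines,
\begin{equation}\label{eq:dens}
\mu^+\otimes\mu^-(\,\cdot\,)\le e^{Cr^2L}\,\mu\otimes\mu(\,\cdot\,).
\end{equation}
Also $\mu^+(e^{H^\kappa/2})\le C^{NL}$. The FKG inequality along a line gives $\mu^+(\psi_z>h)^L\le C^{NL}e^{-\kappa h^2L/4}$. Hence, under each of the three measures,
\begin{equation}\label{eq:moment}
E\psi_z^4\le C(N/\kappa)^2 .
\end{equation}

From now on $(\psi,\psi')$ has the law $\mathbb P=\mu^+\otimes\mu^-$, and we look at the strip $0\le x\le N$. If $M=N$, its two boundary lines are copies of one line. Call a site \emph{high} if $\psi\vee\psi'>b_0^2$ at one of its neighbors, and \emph{low} otherwise. Let $F_z$ be the increasing event that one of the following occurs:
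\begin{itemize}
\item[(i)] $\psi\vee\psi'>r^2$ at $z$ or at a neighbor of $z$;
\item[(ii)] a path of high sites joins $z$ to a site at $\ell^\infty$-distance $r$.
\end{itemize}

\begin{lemma}\label{lem:good}
There is $x_*$ such that every $x$ with $|x-x_*|\le4r^4$ lies in $[2r,N-2r]$ and satisfies $\mathbb P(F_{(x,y)})\le e^{-cr}$.
\end{lemma}

\begin{proof}
We first claim that, for sites $z_1,\dots,z_m$ at mutual distances at least $8r$,
\begin{equation}\label{eq:peierls}
\mu\otimes\mu(F_{z_1}\cap\dots\cap F_{z_m})\le e^{-2c_3rm}
\end{equation}
with some $c_3>0$. At the price of a factor $2^{m+1}$, we may specify half of the sites at which the same alternative occurs. For (i) we apply Lemma \ref{lem:block} with $b=r$. In case (ii) there is a self-avoiding $*$-connected path of $n=r/2b_0$ blocks of side $b_0$, starting next to $z_i$, in each of which $\psi$ or $\psi'$ exceeds $b_0^2$. There are at most $4\cdot16^n$ choices of the blocks and of the fields, and the paths for different $z_i$ are disjoint. Lemma \ref{lem:block} with $b=b_0$ completes the proof of \eqref{eq:peierls}.

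Call $x\in[2r,N-2r]$ bad if $\mathbb P(F_{(x,0)})>e^{-c_3r}$. Take $n'$ bad values at mutual distances at least $8r$, and on each of these lines take every $8r$th site. This gives $m=n'L/8r$ sites. By the FKG inequality, \eqref{eq:dens} and \eqref{eq:peierls}, we have $e^{-c_3rm}\le e^{Cr^2L-2c_3rm}$. Thus $n'\le Cr^2$, and there are at most $Cr^3$ bad values. Since $N\ge r^8$, some interval of length $cr^5$ contains none.
\end{proof}

\subsection{Influence of the boundary}

We use the cluster swapping representation of two independent fields \cite{S}. Put $d=\psi-\psi'$. Given the boundary values and the unordered pairs $\{\psi_z,\psi_z'\}$, the signs of $d$ form an Ising model with couplings $|d_zd_{z'}|/2$ and plus boundary condition. We open each bond independently with probability $1-e^{-(d_zd_{z'})_+}$. This gives the corresponding wired random cluster model. Write $z\leftrightarrow\partial$ if $z$ is connected to one of the two boundary lines. The other clusters have symmetric signs, so that, for $z=(x,y)$,
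\[
u(x):=\mathbb E\,d_z=\mathbb E\big[|d_z|;\,z\leftrightarrow\partial\big]\ge0 .
\]
Set $\pi(x)=\mathbb P(z\leftrightarrow\partial)$.

\begin{lemma}\label{lem:influence}
$\pi(x_*)=O_*$.
\end{lemma}

\begin{proof}
\emph{Step 1: an integration by parts.} This is the only place where (W2) is used. Let $S$ and $S'$ be the sums of $\psi$ and $\psi'$ over the neighbors of $z$. Put
\[
e_S(s)=e^{(s-s_0)S-(4+\kappa)(s^2-s_0^2)/2},\qquad\mathcal Z(S)=\int e_S\,d\nu\ge c,\qquad G(S)=\int\partial_se_S\,d\nu .
\]
Let $\lambda$ be minus the distributional derivative of $e^{-W}1_{(0,\infty)}$. By (W2), $\lambda\le0$ on $[0,s_0)$ and $\lambda\ge0$ on $(s_0,\infty)$, and $G(S)=\varepsilon S+\int e_S\,d\lambda$. Hence, for $S\ge0$,
\begin{equation}\label{eq:G}
G'(S)\ge\varepsilon+\int_{(s_0,\infty)}(s-s_0)e_0(s)\lambda(ds)>0 .
\end{equation}

Let $p=\mu(1/\mathcal Z(S))$ be the density of $\psi_z$ at $s_0$. Let $g$ and $\bar S$ be the means of $G(S)$ and $S$ when $\psi_z$ is fixed at $s_0$. Define $p^\pm,g^\pm,\bar S^\pm$ in the same way from $\mu^\pm$. We have $p^\pm\le C$. Also $p\ge c$, since the density at $s_0$ is at least $c$ times that at $0$. From $\partial_se_S=(S-(4+\kappa)s)e_S$ we get
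\[
\mu^\pm\big(S-(4+\kappa)\psi_z\big)=p^\pm g^\pm,\qquad-\kappa\mu(\psi_z)=pg .
\]
The second identity uses translation invariance, and by \eqref{eq:moment} it shows that $g=O_*$. Writing $u''$ for the second difference of $u$, we obtain
\[
u''(x)=\kappa u(x)+p^+(g^+-g)+p^-(g-g^-)+O_* .
\]
The three measures remain ordered after $\psi_z$ is fixed. By \eqref{eq:G}, $g^+-g\ge c(\bar S^+-\bar S)\ge0$ and $g-g^-\ge c(\bar S-\bar S^-)\ge0$. Therefore
\begin{equation}\label{eq:ward}
I(x):=p^+p^-(\bar S^+-\bar S^-)=\mathbb E\Big[\frac{S-S'}{\mathcal Z(S)\mathcal Z(S')}\Big]\le Cu''(x)+O_* .
\end{equation}

\emph{Step 2: connections through low sites.} The weight $1/(\mathcal Z(S)\mathcal Z(S'))$ amounts to fixing $\psi_z=\psi_z'=s_0$, which closes the bonds at $z$. The symmetry of the clusters gives
\[
I(x)=\sum_{z'\sim z}\mathbb E\Big[\frac{|d_{z'}|}{\mathcal Z(S)\mathcal Z(S')};\ z'\leftrightarrow\partial\text{ without using }z\Big].
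\]
Condition on the heights off $z$ and on the bonds not containing $z$. If $z$ is low, then $\mathcal Z(S)\mathcal Z(S')\le C$, and the conditional mean of $|d_z|$ is at most $C$. The bond $\la z,z'\ra$ is then open with probability at most $C|d_{z'}|$. It follows that
\[
\mathbb P(z\text{ is low},\ z\leftrightarrow\partial)\le CI(x).
\]
If $z\leftrightarrow\partial$ and $F_z$ fails, some low site within distance $r$ of $z$ is connected to the boundary. By Lemma \ref{lem:good} and \eqref{eq:moment}, for $|x-x_*|\le4r^4$,
\begin{equation}\label{eq:pi}
\pi(x)\le Cr\sum_{|x'-x|\le r}I(x')+O_*,\qquad u(x)\le r^2\pi(x)+O_* .
\end{equation}

\emph{Step 3: iteration.} Let $\Sigma_j$ be the sum of $I(x)$ over $|x-x_*|\le jr^3$. For $j<2r$, choose a cutoff $\chi\ge0$ which equals $1$ on this interval, such that $\chi$ and $\chi''$ are supported in $|x-x_*|\le(j+1)r^3$ and $|\chi''|\le Cr^{-6}$. We sum \eqref{eq:ward} against $\chi$, sum by parts, and use \eqref{eq:pi}:
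\[
\Sigma_j\le Cr^{-6}\sum_{|x-x_*|\le(j+1)r^3}u(x)+O_*\le Cr^{-2}\Sigma_{j+2}+O_*\le\tfrac12\Sigma_{j+2}+O_* .
\]
By \eqref{eq:moment}, $\Sigma_{2r+1}\le CN(N/\kappa)^{1/2}$. After $r$ iterations we get $\Sigma_1=O_*$, and \eqref{eq:pi} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decouple}}

For $\eta,\zeta\ge0$ let
\[
\Delta(\eta,\zeta)=\log\frac{Z_N^\kappa(\eta,\zeta)\,z_N^\kappa}{Z_N^\kappa(\eta,0)\,Z_N^\kappa(0,\zeta)} .
\]
Its derivative in $\eta_y$ is the difference between the means of $\psi(1,y)$ under the boundary conditions $(\eta,\zeta)$ and $(\eta,0)$. So $\Delta$ is increasing in $\eta$, and likewise in $\zeta$.

Let $(\eta,\zeta)$ be the boundary values of $\psi$. Passing from the numerator to the denominator flips the Ising boundary condition on the line $N$. Hence $e^{-\Delta}$ is the conditional probability, given $(\eta,\zeta)$, that no open path joins the two boundary lines. We bound it by the magnetization, in the spirit of \cite{BLP}. Let $\pi_z$ be the probability of $z\leftrightarrow\partial$ given $(\eta,\zeta)$ and the unordered pairs. The FKG inequality for the random cluster model and Jensen's inequality give
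\[
\mathbb E\Delta\le\sum_y\mathbb E\big[-\log(1-\pi_{(x_*,y)})\big].
\]
Closing the four bonds at $z$ shows that $-\log(1-\pi_z)\le\sum_{z'\sim z}|d_zd_{z'}|$. We use this when $\pi_z>\frac12$, and obtain
\[
-\log(1-\pi_z)\le(2+8r^4)\pi_z+1_{F_z}\sum_{z'\sim z}|d_zd_{z'}|.
\]
By Lemmas \ref{lem:good} and \ref{lem:influence} and \eqref{eq:moment}, $\mathbb E\Delta\le O_*L$. By monotonicity and Jensen's inequality,
\begin{equation}\label{eq:Delta}
Ee^{-\Delta(\eta,\zeta)}\ge e^{-O_*L}
\end{equation}
for every law of $(\eta,\zeta)$ which is dominated by that under $\mu^+$.

For (1), take $M=2N$. Fix $\eta\in[0,r]^L$, and let $\zeta$ be the middle line of the massive strip of width $2N$ with boundary conditions $(\eta,0)$. The left hand side of \eqref{eq:Delta} is then
\[
\frac{Z_N^\kappa(\eta,0)\,z_{2N}^\kappa}{z_N^\kappa\,Z_{2N}^\kappa(\eta,0)} .
\]
With \eqref{eq:mass}, this proves (1) for $N'=2N$. The errors are summable over $N,2N,4N,\dots$, and the general case follows by monotonicity in $N'$.

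For (2), note that $(z_N^\kappa)^2/z_{2N}^\kappa$ is the density at $0$ of the middle line of a strip with zero boundary conditions. This field is dominated by $\mu$, so that the density is at least $c^L$. Hence $\Lambda_{2N}\le C\Lambda_N^2$. Thus $N^{-1}\log(C\Lambda_N)$ is nonincreasing along large powers of $2$, and its limit is $f$.

For (3), take $M=N$, and let $\eta=\zeta$ be the line $0$ under $\mu$. The left hand side of \eqref{eq:Delta} is $z_{2N}^\kappa/(z_N^\kappa Z^{\rm per}_{N,L})$. By \eqref{eq:mass} and \eqref{eq:convex},
\[
\limsup_{L\to\infty}\frac1L\log Z^{\rm per}_{N,L}\le\log\frac{\Lambda_{2N}}{\Lambda_N}+O_*\le Nf+O_* .
\]
Restricting every $n$th row to $[0,1]$ gives $Z^{\rm per}_{N,L}\ge(c^Nz_n^\kappa(N))^{L/n}$. One more application of \eqref{eq:mass} proves (3).\qed

\section{Proof of the lower bound \eqref{eq:lower}}

We assume that $\sigma\le2\tau$ and derive a contradiction. Let $w$ be a large power of $4$, and put
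\[
R=\sqrt w,\qquad N=w^{24},\qquad q=1_{[0,w]^L}\,q_{N,\alpha_w}.
\]
Proposition \ref{prop:decouple}-(1) applies with $r=w^3$. Together with Proposition \ref{prop:confine} and \eqref{eq:sigma}, it shows that along some sequence $L\to\infty$
\begin{equation}\label{eq:almost}
a(q)\ge e^{(\tau-\delta_w)L},\qquad\la q,Kq\ra\le e^{(2\tau+\delta_w)L},\qquad\delta_w=e^{-c_4w},
\end{equation}
where $c_4>0$ does not depend on $w$.

We insert one free line $\eta$ between two copies of $q$. That is, we consider the nearest neighbor field on $2N+1$ lines with the partition function
\begin{equation}\label{eq:Y}
Y(L)=z_N(L)^2e^{2Lf_L^0}\la q,K^2q\ra .
\end{equation}
The middle line has the density $\Phi^2/\|\Phi\|_2^2$, where $\Phi=Kq$. Let $\mathbf P$ be the limit of this field as $L\to\infty$, and $\mathcal P$ the transition operator of its rows. We will show that
\begin{equation}\label{eq:contra}
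cw\le\log\Tr\mathcal P^R\le C\sqrt w\,(\log w)^2,
\end{equation}
which is impossible for large $w$.

\subsection{The middle line is almost Gaussian}

For finitely supported $g$, write $\tilde g(k)=\sum_yg_ye^{-iky}$. Let $\gamma$ be the limit of $\gamma_L$ on the increments of $\eta$. If $g$ and $g'$ have sum zero, then
\begin{equation}\label{eq:cov}
E^\gamma\big[\la g,\eta\ra\la g',\eta\ra\big]=\frac1{4\pi}\int_{-\pi}^\pi\frac{\tilde g(k)\overline{\tilde g'(k)}}{\sinh\omega_k}\,dk .
\end{equation}

\begin{lemma}\label{lem:tv}
The laws of $(\eta_y-\eta_0)_{|y|\le n}$ under $\mathbf P$ and $\gamma$ are at total variation distance at most $Cn^2\sqrt{\delta_w}$.
\end{lemma}

\begin{proof}
On the support of $q$ we have $0\le\hat\eta_0\le w\sqrt L$. By \eqref{eq:mehler}, the inner product of $\Phi$ with $\Omega\,1_{\{-1\le\hat\eta_0\le w\sqrt L+1\}}$ is at least $a(q)/2$. Schwarz's inequality gives
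\[
\|\Phi\|_2^2\ge\frac{a(q)^2}{4(w\sqrt L+2)} .
\]
By Jensen's inequality for the spectral measure of $\mathcal H$, and by \eqref{eq:almost},
\[
\exp\frac{\la\Phi,\mathcal H\Phi\ra}{\|\Phi\|_2^2}\le\frac{\|K^{-1/2}\Phi\|_2^2}{\|\Phi\|_2^2}=\frac{\la q,Kq\ra}{\|\Phi\|_2^2}\le e^{4\delta_wL}
\]
for large $L$ in our sequence. Put $U=\Phi/(\Omega\|\Phi\|_2)$. The matrix $\int\partial_yU\,\partial_{y'}U\,\Omega^2d\eta$ is circulant and positive semidefinite, and by \eqref{eq:form} its trace is at most $C\delta_wL$. Diagonalizing it, we find that for every $v\in\R^L$
\begin{equation}\label{eq:direction}
\int(v\cdot\nabla U)^2\Omega^2d\eta\le C\delta_w\max_k|\tilde v(k)|^2 .
\end{equation}

Choose a basis $g^1,\dots,g^{2n}$ of the functions on $[-n,n]$ with sum zero, such that the variables $X_j=\la g^j,\eta\ra$ are independent standard Gaussians under $\gamma_L$. Since $D\le\sqrt8$, we have $\|g^j\|_2\le C$. Let $v^j=(2D)^{-1}g^j$. From $|\tilde g^j(k)|\le n|k|\,\|g^j\|_1$ we get $|\tilde v^j(k)|\le Cn^{3/2}$.

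The measure $\Omega^2d\eta$ is a product measure in the coordinates $X$ and $\eta-\sum_jX_jv^j$, and in these coordinates $v^j\cdot\nabla=\partial/\partial X_j$. Let $V(X)^2$, $V\ge0$, be the integral of $U^2$ over the second coordinate. This is the density of $X$ with respect to the standard Gaussian law, whose expectation we denote by $E$. Schwarz's inequality and \eqref{eq:direction} give $E|\nabla V|^2\le C\delta_wn^4$. The total variation distance $\frac12E|V^2-1|$ is at most $\|V-1\|_2$. By the Gaussian Poincar\'e inequality,
\[
\|V-1\|_2^2=2(1-EV)\le2\operatorname{Var}V\le C\delta_wn^4 .
\]
It remains to let $L\to\infty$ along the sequence.
\end{proof}

\subsection{Lower bound on the trace}

Take $n=\lfloor\delta_w^{-1/8}\rfloor$, so that the error in Lemma \ref{lem:tv} is at most $Ce^{-cw}$. Let $\mathcal J$ be the set of integers $j$ with $R\le2^j\le n/3$. Its cardinality $J$ is at least $cw$. Put
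\[
g=1_{[1,2)}-1_{[2,3)},\qquad g_j(y)=2^{-j}g(2^{-j}y),\qquad X_j^\pm=\sum_yg_j(y)\eta_{\pm y}.
\]
We have $|\tilde g_j(k)|\le C\min\{2^j|k|,(2^j|k|)^{-1}\}$. By \eqref{eq:cov}, the $\gamma$-covariance of any two of these variables with indices $i$ and $j$ is at most $C(1+|i-j|)2^{-|i-j|}$ in absolute value. So their covariance matrix has norm at most $C$. Moreover, by dominated convergence,
\begin{align*}
\lim_{j\to\infty}E^\gamma[X_j^+X_j^-]&=-\frac1{2\pi}\iint g(s)g(s')\log(s+s')\,ds\,ds'\\
&=\frac1{2\pi}\int_0^\infty\Big(\int g(s)e^{-\lambda s}ds\Big)^2\frac{d\lambda}\lambda=:2c_5>0 .
\end{align*}

Consider the event $\mathcal E=\{\sum_{j\in\mathcal J}X_j^+X_j^-\ge c_5J\}$. Under $\gamma$ the sum has mean $(2c_5+o(1))J$ and variance at most $CJ$, so that $\gamma(\mathcal E)\to1$ as $w\to\infty$. Now make the vectors $X^+$ and $X^-$ independent, keeping their Gaussian laws. Then $E\exp(\lambda\sum_jX_j^+X_j^-)\le e^{C\lambda^2J}$ for small $\lambda$, and $\mathcal E$ has probability at most $e^{-cJ}$.

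Let $\mathbf P'$ be the product of the $\mathbf P$-laws of the rows $y\ge R/4$ and of the rows $y\le-R/4$. Lemma \ref{lem:tv} yields
\[
\mathbf P(\mathcal E)\ge\tfrac12,\qquad\mathbf P'(\mathcal E)\le Ce^{-cw}.
\]
By the Markov property, the density of $\mathbf P$ with respect to $\mathbf P'$ on these rows is the kernel of $\mathcal P^{R/2}$ relative to the stationary law, evaluated at the rows $\pm R/4$. Its squared $L^2(\mathbf P')$-norm is $\Tr\mathcal P^R$. Schwarz's inequality gives $\mathbf P(\mathcal E)^2\le\mathbf P'(\mathcal E)\Tr\mathcal P^R$, and the first inequality in \eqref{eq:contra} follows.

\subsection{Upper bound on the trace}

We have $\Tr\mathcal P^R=Y(R)/\Lambda^R$, where $\Lambda=\lim_LY(L)^{1/L}$. Restricting the three central lines to $[0,1]$ shows that $Y(L)\ge c^Lz_N(L)^2$. By Proposition \ref{prop:decouple}-(2), $\log\Lambda\ge2Nf-C$. Since $N=R^{48}$, Proposition \ref{prop:decouple}-(3), applied with circumference $R$, gives $\log z_N(R)\le NRf+CR$. The volume terms cancel, and \eqref{eq:Y} yields
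\begin{equation}\label{eq:tr}
\log\Tr\mathcal P^R\le CR+\log\la q,K^2q\ra ,
\end{equation}
where $q$ and $K$ are now taken with $L=R$.

Define $\beta$ by $\beta^2/2=\xi-C_1R^{-2}$. By \eqref{eq:convex} and $|f_R^0-f^0|\le CR^{-2}$, we can fix $C_1$ such that $t_{N',R}(\beta)\ge R^{-2}$ for all large $N'\ge N$. Since $q$ is supported in $[0,w]^R$,
\[
q\le e^{(\theta-\beta)wR}q_{N',\beta}\le e^{Cw/R}q_{N',\beta}.
\]
Lemmas \ref{lem:gd}-(2) and \ref{lem:tail}-(1) now give
\[
\log\la q,K^2q\ra\le Cw/R+CR(\log R)^2 .
\]
With \eqref{eq:tr} and $R=\sqrt w$, this is the second inequality in \eqref{eq:contra}. The proof of \eqref{eq:lower} is complete.

\section{Proof of the upper bound \eqref{eq:upper}}

We first show that a high line forces a wide free channel.

\begin{lemma}\label{lem:channel}
If $N>s$, $\eta\ge h_0$ and $h_0\ge Cs^2$, then
\[
P_{s,h_0/2s}(\eta)\ge\exp(-Cs^5h_0^{-2}L).
\]
\end{lemma}

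\begin{proof}
On the lines $1,\dots,s-1$, the field dominates that of the strip of width $s$ with boundary conditions $(h_0\one,0)$. In this strip the harmonic profile is $\bar\psi(x,y)=h_0(1-x/s)$, which is at least $h_0/s$ on the interior lines. We have $H(\psi)=H(\bar\psi)+H(\psi-\bar\psi)$. The energy bound, applied to $\psi-\bar\psi$, gives $EH(\psi-\bar\psi)\le CsL$. By invariance in $y$, we get $E(\psi_z-\bar\psi_z)^2\le Cs^2$. Hence $\psi_z<h_0/2s$ has probability at most $Cs^4/h_0^2$, and the FKG inequality gives the claim.
\end{proof}

Given $\delta>0$, choose $s$ so large that the constant of Lemma \ref{lem:gd}-(2) satisfies $C/(2s+1)\le\delta$. Let $\alpha<\theta$ and $q=q_{N,\alpha}$, and let $q^+$ be the restriction of $q$ to $[h_0,\infty)^L$. For $N\ge N_0(\alpha,\delta)$ and $L$ large, we have $t_{N-j,L}(\alpha)\ge0$ for all $0\le j<s$. By Lemmas \ref{lem:free} and \ref{lem:channel}, we can choose $h_0$, depending only on $\delta$, such that
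\[
q^+(d\eta)\le e^{\delta L/2}(K^sq)(\eta-s\alpha\one)\,d\eta .
\]
The kernel $K$ is invariant under a common shift of its arguments by a constant. Therefore
\[
\la q^+,Kq^+\ra\le e^{\delta L}\la q,K^{2s+1}q\ra\le e^{2\delta L}a(q)^2 .
\]
Since $K$ is positive definite, the probability in \eqref{eq:upper} equals
\[
\frac{\la q^+,Kq\ra}{\la q,Kq\ra}\le\Big(\frac{\la q^+,Kq^+\ra}{\la q,Kq\ra}\Big)^{1/2}\le\frac{e^{\delta L}a(q)}{\la q,Kq\ra^{1/2}} .
\]
Now \eqref{eq:upper} follows from \eqref{eq:sigma} and the definition of $\tau$.

\section{The filled wedge: Proof of \eqref{eq:filled}}

We return to the variable $\phi$, which equals $\alpha(N+\frac12)$ on the boundary. Recall that $Z_{N,L}^\alpha$ is $e^{\alpha^2NL}$ times the partition function for $H(\phi)$. Without the wall, the latter is Gaussian and equals $e^{(2Nf^0+o(N))L}$ for large $L$.

At distance $j\ge1$ from the boundary, this Gaussian field has variance at most $j$, and its mean lies at the height $\alpha j$ above the wall. We restrict the integral to the event that $\psi\ge\alpha j/2$ at every such site. By the FKG inequality, the Gaussian probability of this event is at least
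\[
\prod_{j\ge1}\big(1-\tfrac12e^{-\theta^2j/8}\big)^{2L}\ge e^{-CL}.
\]
On this event $\sum_z|W(\psi_z)|\le CL$, by (W1). Hence
\[
\sigma_N(\alpha)\ge\alpha^2N+2Nf^0-2\log\Lambda_N-o(N)=(\alpha^2-2\xi)N-o(N).
\]
This is \eqref{eq:filled}, and Theorem \ref{thm:main} is proved.

\begin{thebibliography}{99}
\bibitem{AM} D.B. Abraham and A. Macio{\l}ek, Filling transition: exact results for Ising corners, Phys. Rev. Lett. 89 (2002), 286101.
\bibitem{Ba} C.P. Bachas, Comment on the sign of the Casimir force, arXiv:quant-ph/0611082.
\bibitem{Bi} M. Biskup, Reflection positivity and phase transitions in lattice spin models, Lecture Notes in Math. 1970, Springer, 2009, 1--86.
\bibitem{BCF} E. Bolthausen, T. Chiyonobu and T. Funaki, Scaling limits for weakly pinned Gaussian random fields under the presence of two possible candidates, J. Math. Soc. Japan 67 (2015), 1359--1412.
\bibitem{BFO} E. Bolthausen, T. Funaki and T. Otobe, Concentration under scaling limits for weakly pinned Gaussian random walks, Probab. Theory Relat. Fields 143 (2009), 441--480.
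\bibitem{BLP} J. Bricmont, J.L. Lebowitz and C.-E. Pfister, On the surface tension of lattice systems, Ann. New York Acad. Sci. 337 (1980), 214--223.
\bibitem{CV} P. Caputo and Y. Velenik, A note on wetting transition for gradient fields, Stochastic Process. Appl. 87 (2000), 107--113.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb and B. Simon, Phase transitions and reflection positivity I, Comm. Math. Phys. 62 (1978), 1--34.
\bibitem{GPR} M.J. Greenall, A.O. Parry and J.M. Romero-Enrique, Three-dimensional wedge filling in ordered and disordered systems, J. Phys.: Condens. Matter 16 (2004), 2515; arXiv:cond-mat/0401393.
\bibitem{HLW} C. Holzhey, F. Larsen and F. Wilczek, Geometric and renormalized entropy in conformal field theory, Nuclear Phys. B 424 (1994), 443--467.
\bibitem{KK} O. Kenneth and I. Klich, Opposites attract: a theorem about the Casimir force, Phys. Rev. Lett. 97 (2006), 160401.
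\bibitem{MMBL} A. Milchev, M. M\"uller, K. Binder and D.P. Landau, Interface localization-delocalization in a double wedge: a new universality class with strong fluctuations and anisotropic scaling, Phys. Rev. Lett. 90 (2003), 136101.
\bibitem{PRW2} A.O. Parry, C. Rasc\'on and A.J. Wood, Universality for 2D wedge wetting, Phys. Rev. Lett. 83 (1999), 5535.
\bibitem{PRW} A.O. Parry, C. Rasc\'on and A.J. Wood, Critical effects at 3D wedge wetting, Phys. Rev. Lett. 85 (2000), 345; arXiv:cond-mat/9911431.
\bibitem{P} C.J. Preston, A generalization of the FKG inequalities, Comm. Math. Phys. 36 (1974), 233--241.
\bibitem{RDN} K. Rejmer, S. Dietrich and M. Napi\'orkowski, Filling transition for a wedge, Phys. Rev. E 60 (1999), 4027.
\bibitem{S} S. Sheffield, Random surfaces, Ast\'erisque 304 (2005).
\bibitem{V} Y. Velenik, Wetting of gradient fields: pathwise estimates, Probab. Theory Relat. Fields 143 (2009), 379--399.
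\end{thebibliography}

\end{document}
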